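\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{co}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newcommand{\cc}{\mathscr C}
\newcommand{\cq}{\mathscr Q}
\newcommand{\cd}{\mathscr D}
\newcommand{\caa}{\mathscr A}
\newcommand{\app}{\mathcal A}
\newcommand{\spy}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\BI}{BI}
\DeclareMathOperator{\Geo}{G}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}

\title[Bernstein inequalities without stability]{Bernstein inequalities for local orthonormal systems: removing stability and closing the endpoint}
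\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a binary filtration on a probability space, a finite-dimensional space $S$ of functions, and $1<p<\infty$. These data generate the dictionary $\cc$ of restrictions of functions from $S$ to atoms, and a local orthonormal system $\Phi$. Under a stability assumption on $S$, J.~Gulgowski, A.~Kamont and M.~Passenbrunner characterized geometrically the Bernstein inequality $\BI(\tau)$ which relates $n$-term approximation from $\cc$ and from $\Phi$.

We characterize $\BI(\tau)$ without stability. We assume only that the projections onto the spaces of piecewise $S$-functions are uniformly bounded on $L^p(S)$. This is automatic for $p=2$ and cannot be omitted for $p\ne2$. We also show that $\BI(\tau)$ always improves to a smaller exponent, and that for $\alpha=1/\tau-1/p$ and any $0<q\le\infty$ it is \emph{equivalent} to the equality $\app^\alpha_q(L^p(S),\cc)=\app^\alpha_q(L^p(S),\Phi)$. This determines all pairs $(\alpha,q)$ for which the two approximation spaces coincide.
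\end{abstract}

\maketitle

\section{Introduction}

A function can be approximated nonlinearly either by $n$ polynomial pieces or by $n$ terms of a wavelet-type system, and it is natural to compare the resulting rates. We begin with the work closest to ours.

R.A. DeVore, V. Popov \cite{DP} described the approximation spaces for pieces supported on dyadic cubes. A. Cohen, R.A. DeVore, P. Petrushev, H. Xu \cite{CDPX} introduced an adaptive partition into cubes and rings, which Y. Hu, K. Kopotun, X. Yu \cite{HKY} used to relate these spaces to spaces of bounded variation. P. Petrushev \cite{Pe} proved that on dyadic partitions, piecewise constants and Haar functions lead to the same approximation spaces in $L^p$, $1<p<\infty$.

J. Gulgowski, A. Kamont, M. Passenbrunner \cite{GKP1,GKP2,GKP3} took up this comparison for arbitrary binary filtrations and for finite-dimensional spaces which are stable on atoms. In \cite{GKP1} they proved that the associated orthonormal system is greedy in $L^p$. In \cite{GKP2} they characterized the relevant Bernstein inequality, and in \cite{GKP3} they extended the results of \cite{HKY}. Their results rest on stability, and they leave the equality of the approximation spaces undecided at the critical smoothness. The present paper removes both restrictions.

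\subsection{The setting and the main result}
Let $(\Omega,\mathscr F,|\cdot|)$ be a probability space with a binary filtration $(\mathscr F_n)_{n\ge0}$. Thus $\mathscr F_0$ is trivial, and $\mathscr F_n$ arises from $\mathscr F_{n-1}$ by splitting one atom into two \emph{children} of positive measure. We write $\caa$ for the set of all atoms of all $\mathscr F_n$.

Fix $1<p<\infty$, write $\|\cdot\|=\|\cdot\|_p$, and let $S\subset L^p\cap L^2$ be a linear space of dimension $1\le d<\infty$. Put
\[
S(A)=\{f\one_A:f\in S\},\qquad \cc=\bigcup_{A\in\caa}S(A),\qquad V=\Span\cc,
\]
and let $L^p(S)$ be the closure of $V$ in $L^p$. Let $S_n$ be the sum of the spaces $S(A)$ over the atoms $A$ of $\mathscr F_n$, and let $P_n$ be the orthogonal projection onto $S_n$. Set $Q_0=P_0$ and $Q_n=P_n-P_{n-1}$. The \emph{local orthonormal system} $\Phi$ is a union of orthonormal bases of the spaces $\ran Q_n$.

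Our only assumption is that for some $\kappa\ge1$,
\begin{equation}\tag{U}\label{U}
\|P_ng\|\le\kappa\|g\|,\qquad g\in V,\ n\ge0.
\end{equation}
It says precisely that the spaces $\ran Q_n$ form a Schauder decomposition of $L^p(S)$. For $p=2$ it always holds. For every $p$ it follows, by \cite[Lemma 3.1]{GKP2}, from the stability condition of that paper, which requires $c_1,c_2>0$ with
\begin{equation}\label{stab}
|\{\omega\in A:|f(\omega)|\ge c_1\|f\one_A\|_\infty\}|\ge c_2|A|,\qquad f\in S,\ A\in\caa.
\end{equation}

We denote by $|\cdot|_r$ the $\ell^r$ quasi-norm of a sequence, and by $\Sigma_n(\cd)$ the set of linear combinations of at most $n$ elements of a dictionary $\cd$. Put
\[
c(g)=(\|Q_jg\|)_{j\ge0},\qquad \beta(r)=\frac1r-\frac1p .
\]
For $0<\tau<p$, the \emph{Bernstein inequality} $\BI(\tau)$ is the existence of $C$ such that
\begin{equation}\label{BI}
|c(g)|_\tau\le Cn^{\beta(\tau)}\|g\|,\qquad g\in\Sigma_n(\cc),\ n\ge1.
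\end{equation}
A \emph{chain} is a sequence of atoms $X_0\supset\dots\supset X_n$ in which each $X_i$ is a child of $X_{i-1}$. We always write $B_i=X_{i-1}\setminus X_i$ for the other child. \emph{Condition} $\Geo(\tau)$ is the existence of $M$ such that for all chains,
\begin{equation}\label{G}
\Big(\sum_{i=1}^n\|f\one_{B_i}\|^\tau\Big)^{1/\tau}\le M\|f\one_{X_0\setminus X_n}\|,\qquad f\in S.
\end{equation}

Under \eqref{stab}, Theorem 1.1 of \cite{GKP2} states that $\BI(\tau)$ is equivalent to \eqref{G} for the chains with $|X_n|\ge\rho|X_0|$, where $\rho\in(0,1)$ is fixed. This condition is called $\mathrm{w2}^*$ there. By \cite[Theorem 2.6]{GKP2}, the approximation spaces $\app^\alpha_q$ of $\cc$ and $\Phi$ (see Section \ref{s:app}) agree for $\alpha<\beta(\tau)$ if $\BI(\tau)$ holds, and differ for $\alpha>\beta(\tau)$ if it fails. We prove the following.

\begin{theo}\label{main}
Assume \eqref{U}. Let $0<\tau<p$, $\alpha=1/\tau-1/p$ and $0<q\le\infty$. Then the following statements are equivalent:
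\begin{enumerate}[\rm(a)]
\item $\BI(\tau)$ holds;
\item inequality \eqref{BI} holds for $n=2$;
\item $\Geo(\tau)$ holds;
\item $\BI(\sigma)$ holds for some $\sigma<\tau$;
\item $\app^\alpha_q(L^p(S),\cc)=\app^\alpha_q(L^p(S),\Phi)$.
\end{enumerate}
\end{theo}

Consequently, a single number decides the whole question. For $0<\lambda<1$, let $N(\lambda)$ be the supremum, over all chains and all $f\in S$, of the number of indices $i$ with $\|f\one_{B_i}\|>\lambda\|f\one_{X_0\setminus X_n}\|$. Since $1\le N(\lambda)\le\lambda^{-p}$, we have
\[
\tau_0:=\limsup_{\lambda\to0}\frac{\log N(\lambda)}{\log(1/\lambda)}\in[0,p],\qquad \alpha_0:=\frac1{\tau_0}-\frac1p\in[0,\infty].
\]

\begin{co}\label{cor}
Assume \eqref{U}. Then $\BI(\tau)$ holds if and only if $\tau>\tau_0$. For all $\alpha>0$ and $0<q\le\infty$,
\[
\app^\alpha_q(L^p(S),\cc)=\app^\alpha_q(L^p(S),\Phi)\quad\Longleftrightarrow\quad\alpha<\alpha_0 .
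\]
If $\gamma>\alpha_0$, then none of the spaces $\app^\alpha_q(L^p(S),\cc)$ is contained in $\app^\gamma_\infty(L^p(S),\Phi)$.
\end{co}

Even under \eqref{stab}, the equivalence with (d) and the equivalence with (e) for all $q$ are not contained in \cite{GKP2,GKP3}. The implication (e)$\Rightarrow$(a) for $q=\tau$ is implicit in \cite[Section 2.1]{GKP2}.

Without \eqref{stab}, neither the pointwise estimates nor the greediness from \cite{GKP1} are available, and we use neither. Our main tool is a comparison of two nested families of projections which differ by bounded rank, proved by induction on that rank. Section \ref{s:prelim} contains preliminaries, and Section \ref{s:bern} proves the equivalence of (a)--(d). Statement (e) is treated in Section \ref{s:spaces}. Section \ref{s:ex} gives examples, which show in particular that \eqref{U} cannot be omitted.

\section{Definitions and preliminaries}\label{s:prelim}

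We assume \eqref{U} throughout Sections \ref{s:prelim}--\ref{s:spaces}. The constants implied by $\lesssim$ may depend on $d$, $\kappa$, the exponents, and the constants in the current hypotheses. We use that $|\cdot|_r^\rho$ is subadditive for $\rho=\min(1,r)$.

\subsection{Approximation spaces}\label{s:app}
For $g\in L^p(S)$, let $e_m(g,\cd)$ be the distance in $L^p$ from $g$ to $\Sigma_m(\cd)$. The space $\app^\alpha_q(\cd)=\app^\alpha_q(L^p(S),\cd)$ is defined by finiteness of
\[
\|g\|_{\app^\alpha_q(\cd)}=\|g\|+\big|(2^{k\alpha}e_{2^k}(g,\cd))_{k\ge0}\big|_q .
\]
It is a quasi-Banach space continuously embedded in $L^p(S)$, see \cite{Pi}. By the closed graph theorem, every inclusion between such spaces is continuous.

Put $\cq=\bigcup_j\ran Q_j$. Since $\dim\ran Q_j\le d$, we have
\[
\Sigma_m(\Phi)\subset\Sigma_m(\cq)\subset\Sigma_{dm}(\Phi),\qquad \Sigma_m(\cq)\subset\Sigma_{2m}(\cc).
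\]
Hence $\app^\alpha_q(\Phi)=\app^\alpha_q(\cq)\subset\app^\alpha_q(\cc)$, and we shall work with $\cq$ instead of $\Phi$.

We also need the discrete Hardy inequality: for $\theta,\rho>0$ and $0<q\le\infty$,
\begin{equation}\label{hardy}
\Big|\Big(\Big(\sum_k\big(2^{-\theta|j-k|}|x_k|\big)^\rho\Big)^{1/\rho}\Big)_j\Big|_q\lesssim|(x_k)_k|_q .
\end{equation}

\subsection{Local projections}
For $A\in\caa$ and $g\in V$, let $P_Ag$ be the orthogonal projection of $g$ onto $S(A)$. If $A$ is an atom of $\mathscr F_n$, then $P_Ag=P_n(g\one_A)$, so $\|P_Ag\|\le\kappa\|g\one_A\|$. Thus $P_A$, $P_n$ and $Q_n$ extend to $L^p(S)$. Moreover $\|Q_n\|\le2\kappa$, and $P_ng\to g$ for $g\in L^p(S)$. For atoms $B\subset A$ we have
\begin{equation}\label{nested}
P_AP_Bg=P_A(g\one_B),\qquad P_BP_Ag=\one_BP_Ag .
\end{equation}

An atom which is split at some step is called a \emph{node}. If the node $Z$ is split into $Z',Z''$ at step $j$, we write $Q_Z=Q_j=P_{Z'}+P_{Z''}-P_Z$. The function $Q_Zg$ is supported in $Z$, depends only on $g\one_Z$, and vanishes if $g\one_Z\in S(Z)$. By telescoping,
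\begin{equation}\label{tele}
g\one_A=P_Ag+\sum_{Z\subset A}Q_Zg,\qquad g\in V,\ A\in\caa.
\end{equation}
A \emph{ring} is a set $A\setminus B$, where $B\subsetneq A$ are atoms.

\subsection{Two lemmas on sequences}
A family $\mathscr H$ of finite sequences of non-negative numbers is \emph{hereditary} if, together with a sequence, it contains every run of consecutive entries of that sequence. The first lemma is a discrete self-improvement result in the spirit of F.W. Gehring \cite{Ge}. It is analogous to the self-improvement of the Aikawa condition, cf. \cite[Lemma 2.2]{Le}.

\begin{lem}\label{self}
Let $\mathscr H$ be hereditary and $0<\tau<r\le\infty$. Suppose that $|a|_\tau\le M|a|_r$ for all $a\in\mathscr H$.

Then there is $\sigma\in(0,\tau)$ such that $|a|_\sigma\lesssim|a|_\infty$ for all $a\in\mathscr H$.
\end{lem}
\begin{proof}
Since $|a|_r\le|a|_\tau^{\tau/r}|a|_\infty^{1-\tau/r}$, we may assume $r=\infty$, after changing $M$. Normalize $|a|_\infty=1$. For $0<t<1$, let $n(t)\ge1$ be the number of entries larger than $t$. Deleting these entries leaves at most $2n(t)$ runs, whence
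\[
\sum_{a_i\le t}a_i^\tau\le2M^\tau t^\tau n(t).
\]
For $0<\varepsilon<\tau$, multiply by $\varepsilon t^{-\varepsilon-1}$ and integrate over $(0,1)$. We obtain
\[
\sum_ia_i^{\tau-\varepsilon}-\sum_ia_i^\tau\le\frac{2M^\tau\varepsilon}{\tau-\varepsilon}\sum_ia_i^{\tau-\varepsilon}.
\]
If $\varepsilon$ is so small that the fraction is at most $1/2$, then $\sum_ia_i^{\tau-\varepsilon}\le2M^\tau$.
\end{proof}

\begin{lem}\label{dich}
Let $\mathscr H$ be hereditary, and suppose that $|a|_\tau/|a|_\infty$ is unbounded on $\mathscr H$.

Then for every integer $K\ge2$, some $a\in\mathscr H$ has at least $K/2$ entries larger than $K^{-1/\tau}|a|_\infty$.
\end{lem}
\begin{proof}
Otherwise every $a\in\mathscr H$ has at most $K-2$ such entries. Let $|a|_\infty=1$, and let $n_k$ count the entries larger than $K^{-k/\tau}$, so $n_0=0$. Deleting these entries leaves at most $n_k+1$ runs. Each run contains at most $K-2$ entries larger than $K^{-(k+1)/\tau}$. Hence $n_{k+1}+1\le(K-1)(n_k+1)$, and
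\[
|a|_\tau^\tau\le\sum_{k\ge0}n_{k+1}K^{-k}\le\sum_{k\ge0}(K-1)^{k+1}K^{-k}<\infty .
\]
This bound does not depend on $a$, a contradiction.
\end{proof}

\section{The geometric condition and the Bernstein inequality}\label{s:bern}

The plan of this section is as follows. Section \ref{s:flags} contains an abstract comparison result, which we then apply in three ways. In Section \ref{s:chains}, together with duality, it gives estimates valid on every chain. In Section \ref{s:suff} it gives the sufficiency of $\Geo(\tau)$. In Section \ref{s:nec}, with the order of the chain reversed, it gives the necessity.

\subsection{Flags which differ by bounded rank}\label{s:flags}

\begin{defn}
A \emph{flag} in a normed space $\spy$ is a sequence $F=(F_i)_{i=0}^n$ of bounded projections with increasing ranges and decreasing kernels. Equivalently, $F_iF_j=F_{\min(i,j)}$. We put $\Delta F_i=F_i-F_{i-1}$ for $1\le i\le n$.

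The flag $F$ has an \emph{upper $\ell^r$ estimate} with constant $M$ if
\[
\Big\|\sum_{l=1}^Lz_l\Big\|\le M\Big(\sum_{l=1}^L\|z_l\|^r\Big)^{1/r}
\]
whenever $i_0<\dots<i_L$ and $z_l\in\ran(F_{i_l}-F_{i_{l-1}})$.

For two flags, $F\le E$ means that $E_iF_i=F_iE_i=F_i$ for all $i$.
\end{defn}

If $F\le E$, then $E_i-F_i$ is a projection onto $\ran E_i\cap\ker F_i$, and $\Delta E_iF_j=0$ for $j<i$.

\begin{prop}\label{flag}
Let $1<r<\infty$, $0<\sigma\le r$ and $\sigma<\tau<\infty$. Let $F\le E$ be flags with $\|E_i\|,\|F_i\|\le\kappa$ and $\rank(E_i-F_i)\le d$ for all $i$. Suppose that $F$ has an upper $\ell^r$ estimate with constant $M$, and that for every $m$,
\begin{equation}\label{hyp}
\Big(\sum_{j=m+1}^n\|\Delta F_jy\|^\sigma\Big)^{1/\sigma}\le M\|y\|,\qquad y\in\ran E_m .
\end{equation}

Then, with $C$ depending only on $d,\kappa,M,r,\sigma,\tau$, we have for every $m$
\begin{equation}\label{corner}
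\Big(\sum_{i=1}^m\|\Delta E_iy\|^\tau\Big)^{1/\tau}\le C\|y\|,\qquad y\in\ker F_m,
\end{equation}
and also
\begin{equation}\label{triang}
\Big(\sum_{i=1}^n\|\Delta E_iy\|^\tau\Big)^{1/\tau}\le C\Big(\sum_{j=1}^n\|\Delta F_jy\|^\sigma\Big)^{1/\sigma},\qquad y\in\ran(F_n-F_0).
\end{equation}
\end{prop}
\begin{proof}
\textsc{Step 1: \eqref{corner} implies \eqref{triang}.} This is the bisection argument of M. Christ, A. Kiselev \cite{CK}. Let $K$ be the best constant in \eqref{triang} for the given flags. It is finite since $n$ is finite.

Take $y\in\ran(F_n-F_0)$ with $\sum_j\|\Delta F_jy\|^\sigma=1$. Choose $m$ so that the parts of this sum over $j<m$ and over $j>m$ are both at most $1/2$. Put
\[
y_-=\sum_{j<m}\Delta F_jy,\qquad y_+=\sum_{j>m}\Delta F_jy,\qquad w=y-y_- .
\]
Then $w\in\ker F_{m-1}$, and $\|w\|\le M$ by the upper estimate. Moreover, $\Delta E_iy$ equals $\Delta E_iy_-+\Delta E_iw$ for $i<m$, equals $\Delta E_mw$ for $i=m$, and equals $\Delta E_iy_+$ for $i>m$.

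By \eqref{corner} and $\|\Delta E_m\|\le2\kappa$, the terms involving $w$ have bounded $\ell^\tau$ quasi-norm. With $\rho=\min(1,\tau)$ we get
\[
K^\rho\le(2\cdot2^{-\tau/\sigma})^{\rho/\tau}K^\rho+C.
\]
Since $\tau>\sigma$, this bounds $K$.

\smallskip
\textsc{Step 2: a decomposition of the index set.} We prove \eqref{corner} by induction on $d$. For $d=0$ its left-hand side vanishes. Let $d\ge1$, and assume that the proposition holds for $d-1$ and all values of $\kappa$.

Fix $0\ne y\in\ker F_m$. For $0\le i\le m$ put
\[
u_i=E_iy,\qquad \delta_i=\dist(y,\ker E_i).
\]
Then $u_i\in\ran(E_i-F_i)$ and $\|u_i\|\le\kappa\delta_i$. The sequence $(\delta_i)$ is non-decreasing and bounded by $\|y\|$. Hence $\|\Delta E_iy\|\le2\kappa\delta_i$ for $i\ge1$.

For $\delta=2^{-k}\|y\|$, $k\ge0$, the set $I=\{i:\delta/2<\delta_i\le\delta\}$ is an interval of integers. It suffices to show that
\begin{equation}\label{block}
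\sum_{i\in I,\ i\ge1}\|\Delta E_iy\|^\tau\lesssim\delta^\tau,
\end{equation}
because summation over $k$ then gives \eqref{corner}.

Let $I\neq\emptyset$ and $i_0=\min I$. By the Hahn--Banach theorem there is a functional $t$ of norm one which vanishes on $\ker E_{i_0}$ and satisfies $t(y)=\delta_{i_0}$. For $i\in I$ we have $y-u_i\in\ker E_i\subset\ker E_{i_0}$, and therefore
\begin{equation}\label{tu}
t(u_i)=t(y)\in(\delta/2,\delta].
\end{equation}

Given $i_{l-1}$, let $i_l$ be the first later index in $I$ with $\|t\circ(F_{i_l}-F_{i_{l-1}})\|>1/(4\kappa)$, if there is one. Suppose that $i_1,\dots,i_L$ exist. Choose $z_l\in\ran(F_{i_l}-F_{i_{l-1}})$ with $\|z_l\|\le2\kappa$ and $t(z_l)>1/(4\kappa)$. The upper estimate gives $L/(4\kappa)\le2\kappa ML^{1/r}$, so $L$ is bounded.

Thus $I$ is the union of a bounded number of intervals $[a,b]$ satisfying
\begin{equation}\label{small}
\|t\circ(F_b-F_a)\|\le1/(4\kappa).
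\end{equation}
The first index of each interval contributes at most $(2\kappa\delta)^\tau$ to \eqref{block}. It remains to bound the sum over $a<i\le b$.

\smallskip
\textsc{Step 3: lowering the rank.} Put $\xi=t\circ(I_{\spy}-F_b)$, where $I_\spy$ is the identity, and let $a\le i\le b$. Since $F_au_i=F_ay=0$, we have $\xi(u_i)=t(u_i)-t((F_b-F_a)u_i)$. By \eqref{tu} and \eqref{small},
\[
\delta/4\le|\xi(u_i)|\le5\delta/4 .
\]
Define
\[
E_i'z=E_iz-\frac{\xi(E_iz)}{\xi(u_i)}\,u_i,\qquad a\le i\le b.
\]
This is a projection of norm at most $\kappa+4\kappa^2(1+\kappa)$, and
\[
\ran E_i'=\ran E_i\cap\ker\xi,\qquad \ker E_i'=\ker E_i+\Span\{y\}.
\]
Hence $E'=(E_i')_{i=a}^b$ is a flag. Since $\xi$ vanishes on $\ran F_i$ and $y\in\ker F_i$, we have $(F_i)_{i=a}^b\le E'$.

The range of $E_i'-F_i$ is $\ran(E_i-F_i)\cap\ker\xi$. It does not contain $u_i$, so its dimension is at most $d-1$. Finally, \eqref{hyp} passes to $E'$, because $\ran E_i'\subset\ran E_i$. The induction hypothesis therefore applies to the pair $(F_i)_{i=a}^b\le E'$.

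Let $f=u_a$. Then $E_if=f$ for $i\ge a$, so the definition of $E_i'$ gives
\[
u_i=\gamma_i(f-E_i'f),\qquad \gamma_i=\xi(u_i)/\xi(f),\qquad |\gamma_i|\le5 .
\]
For $a<i\le b$, both $f$ and $E_{i-1}'f$ lie in $\ran E_{i-1}$. Hence
\[
\Delta E_iy=(I_\spy-E_{i-1})u_i=-\gamma_i(I_\spy-E_{i-1})\Delta E_i'f .
\]
Since $F_af=0$, we can write $f=(F_b-F_a)f+(I_\spy-F_b)f$. Apply \eqref{triang} for $E'$ to the first summand and \eqref{corner} for $E'$ to the second. Using \eqref{hyp} for $f\in\ran E_a$, we obtain
\[
\Big(\sum_{i=a+1}^b\|\Delta E_iy\|^\tau\Big)^{1/\tau}\lesssim\Big(\sum_{j=a+1}^b\|\Delta F_jf\|^\sigma\Big)^{1/\sigma}+\|f\|\lesssim\|f\|\le\kappa\delta .
\]
This proves \eqref{block}.
\end{proof}

\subsection{The flags of a chain}\label{s:chains}
Given a chain $X_0\supset\dots\supset X_n$, let $\spy$ be the space of functions in $L^p(S)$ supported in $X_0$. Put
\begin{equation}\label{EF}
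F_ig=g\one_{X_0\setminus X_i},\qquad E_ig=F_ig+P_{X_i}g .
\end{equation}
By \eqref{nested}, these are flags. They satisfy $F\le E$, $\|E_i\|,\|F_i\|\le\kappa$ and $\rank(E_i-F_i)\le d$. The flag $F$ has an upper $\ell^p$ estimate with constant $1$. Furthermore,
\[
\Delta F_ig=g\one_{B_i},\qquad \Delta E_ig=Q_{X_{i-1}}g+(g\one_{B_i}-P_{B_i}g).
\]
Consequently,
\begin{equation}\label{EQ}
\Delta E_ig=Q_{X_{i-1}}g\qquad\text{whenever }g\one_{B_i}\in S(B_i).
\end{equation}
We also get $\ran Q_{X_{i-1}}\subset\ran\Delta E_i$ and $Q_{X_{i-1}}=Q_{X_{i-1}}\Delta E_i$ on $\spy$.

\begin{lem}\label{free}
Let $0<r<p<s<\infty$. The following hold with constants independent of the chain.
\begin{enumerate}[\rm(i)]
\item $\big(\sum_{i=1}^n\|Q_{X_{i-1}}g\|^s\big)^{1/s}\lesssim\|g\|$ for all $g\in L^p(S)$.
\item The flag $E$ has an upper $\ell^r$ estimate.
\end{enumerate}
\end{lem}
\begin{proof}
Consider any flags $F\le E$ with bounded norms and with $\rank(E_i-F_i)\le d$. Suppose that for some $1<u<\infty$ and all $y$,
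\begin{equation}\label{lu}
\|y\|^u=\|F_0y\|^u+\sum_j\|\Delta F_jy\|^u+\|y-F_ny\|^u .
\end{equation}
Then Proposition \ref{flag} applies with $r=\sigma=u$ and $M=1$. We use \eqref{triang} for $(F_n-F_0)y$, \eqref{corner} for $y-F_ny$, and $\Delta E_iF_0=0$. This gives
\begin{equation}\label{lower}
\Big(\sum_i\|\Delta E_iy\|^v\Big)^{1/v}\lesssim\|y\|,\qquad y\in\spy,\quad u<v<\infty .
\end{equation}
For the flags \eqref{EF} and $u=p$, this yields (i).

In (ii) we may assume $r>1$. The dual of an $\ell^p$-sum is an $\ell^{p'}$-sum. Hence for any $i_0<\dots<i_L$, the adjoint flags $(F_{i_l}^*)_l\le(E_{i_l}^*)_l$ on $\spy^*$ satisfy \eqref{lu} with $u=p'$. Let $z_l\in\ran(E_{i_l}-E_{i_{l-1}})$ and $t\in\spy^*$. Then \eqref{lower} with $v=r'>p'$ and H\"older's inequality give
\[
\Big|t\Big(\sum_lz_l\Big)\Big|\le\sum_l\|(E_{i_l}-E_{i_{l-1}})^*t\|\,\|z_l\|\lesssim\|t\|\Big(\sum_l\|z_l\|^r\Big)^{1/r}.\qedhere
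\]
\end{proof}

\subsection{Sufficiency of the geometric condition}\label{s:suff}

\begin{lem}\label{rings}
Assume $\Geo(\sigma)$, and let $\sigma<\tau<p$.
\begin{enumerate}[\rm(i)]
\item If $g\in L^p(S)$ is supported in an atom $Y$, then
\[
\|Q_0g\|^\tau+\sum_{Z\supsetneq Y}\|Q_Zg\|^\tau\lesssim\|g\|^\tau .
\]
\item If $R$ is an atom or a ring and $f\in S$, then $|c(f\one_R)|_\tau\lesssim\|f\one_R\|$.
\end{enumerate}
\end{lem}
\begin{proof}
An element of $\ran E_m$ agrees on $X_m$ with a function from $S$. Thus $\Geo(\sigma)$ implies \eqref{hyp} for the flags \eqref{EF}, and Proposition \ref{flag} applies with $r=p$. For the chain from $\Omega$ to $Y$, inequality \eqref{corner} and \eqref{EQ} give (i). This also gives (ii) for atoms.

Let $g=f\one_{X_0\setminus X_n}$. Then $Q_Zg=0$ unless $Z\supsetneq X_n$. The term $Q_0g$ and the nodes $Z\supsetneq X_0$ are covered by (i). The nodes $X_0,\dots,X_{n-1}$ are covered by \eqref{EQ}, \eqref{triang} and $\Geo(\sigma)$.
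\end{proof}

\begin{prop}\label{suff}
If $\Geo(\sigma)$ holds and $\sigma<\tau<p$, then $\BI(\tau)$ holds.
\end{prop}
\begin{proof}
Write $\beta=\beta(\tau)$ and $\rho=\min(1,\tau)$. For $N\ge3$, let $b_N$ be the least constant such that
\[
|c(g)|_\tau\le b_N(n-2)^\beta\|g\|,\qquad g\in\Sigma_n(\cc),\ 3\le n\le N.
\]
We have to show that $(b_N)$ is bounded. Write $g=\sum_{k=1}^nf_k\one_{A_k}$ with $f_k\in S$ and distinct atoms $A_k$, allowing $f_k=0$.

First we check that each $b_N$ is finite, using a decomposition which goes back to \cite{DP}. For every non-empty subfamily of $\{\Omega,A_1,\dots,A_n\}$, take the smallest atom containing its members. This gives a family $\mathscr T$ of at most $2^{n+1}$ atoms.

Every child $W$ of a member of $\mathscr T$ either contains no member of $\mathscr T$, or contains a largest one. Remove the latter from $W$. The resulting sets, together with the members of $\mathscr T$ that are never split, partition $\Omega$ into at most $2^{n+2}$ atoms and rings. On each of them $g$ agrees with a function from $S$. So $b_N<\infty$ by Lemma \ref{rings}(ii).

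Now let $N\ge32$ and $3N/4<n\le N$. Choose a minimal atom $Y$ containing at least $n/3$ of the atoms $A_k$. Let $n_1$ be the number of those it contains, and put $n_2=n-n_1$. By minimality, $n/3\le n_1\le2n/3+1$. Hence $3\le n_i+1\le3N/4$ for $i=1,2$.

On $Y$, the terms with $A_k\supsetneq Y$ merge into a single one. Therefore
\[
g_1:=g\one_Y\in\Sigma_{n_1+1}(\cc),\qquad g_2:=g-g_1\in\Sigma_{n_2+1}(\cc).
\]
For nodes $Z\subset Y$ we have $Q_Zg=Q_Zg_1$. For all other indices $j$ we write $Q_jg=Q_jg_2+Q_jg_1$, and we estimate the terms $Q_jg_1$ by Lemma \ref{rings}(i). This gives
\[
|c(g)|_\tau^\rho\le\big(|c(g_1)|_\tau^\tau+|c(g_2)|_\tau^\tau\big)^{\rho/\tau}+C\|g\|^\rho .
\]
The functions $g_1,g_2$ have disjoint supports, and $\beta\tau=1-\tau/p$. By H\"older's inequality,
\[
\sum_{i=1}^2(n_i-1)^{\beta\tau}\|g_i\|^\tau\le(n-2)^{\beta\tau}\|g\|^\tau .
\]
We conclude that $b_N^\rho\le b_{\lfloor3N/4\rfloor}^\rho+CN^{-\beta\rho}$. On iterating this inequality, the error terms are dominated by a convergent geometric series. Hence $(b_N)$ is bounded.
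\end{proof}

\subsection{Necessity of the geometric condition}\label{s:nec}

\begin{defn}
Given a chain and $h\in S(X_n)$, we call
\[
y=h-P_{X_0}h=\sum_{i=1}^nQ_{X_{i-1}}h
\]
a \emph{segment} with nodes $X_0,\dots,X_{n-1}$, and we put $a(y)=(\|Q_{X_{i-1}}y\|)_{i=1}^n$. \emph{Condition} $\Seg(\tau)$ means that $|a(y)|_\tau\lesssim\|y\|$ for all segments $y$.
\end{defn}

Every segment belongs to $\Sigma_2(\cc)$, and $a(y)$ contains all non-zero entries of $c(y)$. The sum over $k<i\le l$ in the definition equals $P_{X_l}h-P_{X_k}h$, which is again a segment by \eqref{nested}. So the sequences $a(y)$ form a hereditary family.

\begin{prop}\label{nec}
Assume $\Seg(\tau)$ for some $\tau<p$.

Then $\Geo(\tau)$ holds. Moreover, there is $\sigma<\tau$ such that for all segments $y$,
\begin{equation}\label{segimp}
|a(y)|_\sigma\lesssim|a(y)|_\infty\le2\kappa\|y\| .
\end{equation}
\end{prop}
\begin{proof}
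Fix $r$ with $\max(1,\tau)<r<p$. By Lemma \ref{free}(ii), we have $|a(y)|_\tau\lesssim\|y\|\lesssim|a(y)|_r$. Lemma \ref{self} now gives \eqref{segimp}.

Fix a chain, and reverse the flags \eqref{EF} by setting
\[
\widetilde F_i=I_\spy-E_{n-i},\qquad \widetilde E_i=I_\spy-F_{n-i}.
\]
These are flags with $\widetilde F\le\widetilde E$, norms at most $1+\kappa$, and $\rank(\widetilde E_i-\widetilde F_i)\le d$. Their differences are $\Delta\widetilde F_i=\Delta E_{n-i+1}$ and $\Delta\widetilde E_i=\Delta F_{n-i+1}$. By Lemma \ref{free}(ii), $\widetilde F$ has an upper $\ell^r$ estimate.

To verify \eqref{hyp}, let $g\in\ran\widetilde E_m$, which means that $g$ is supported in $X_{n-m}$. For $i\le n-m$ we have $\Delta E_ig=Q_{X_{i-1}}y$, where $y=P_{X_{n-m}}g-P_{X_0}g$. This is a segment of norm at most $2\kappa\|g\|$. Hence \eqref{hyp} follows from \eqref{segimp}.

We can therefore apply Proposition \ref{flag} to $\widetilde F\le\widetilde E$. Inequality \eqref{corner} with $m=n$ and inequality \eqref{triang} become
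\begin{align}
\Big(\sum_{i=1}^n\|z\one_{B_i}\|^\tau\Big)^{1/\tau}&\lesssim\|z\|, &&z\in S(X_0),\label{r1}\\
\Big(\sum_{i=1}^n\|y\one_{B_i}\|^\tau\Big)^{1/\tau}&\lesssim\Big(\sum_{i=1}^n\|\Delta E_iy\|^\sigma\Big)^{1/\sigma}, &&y\in\ran(E_n-E_0).\label{r2}
\end{align}

Let $f\in S$ and $g=f\one_{X_0\setminus X_n}$. Write $g=z+y$ with $z=P_{X_0}g$. Since $f\one_{X_0}\in S(X_0)$, we have $y=h-P_{X_0}h$ with $h=-f\one_{X_n}$. Thus $y$ is a segment, and $y\in\ran(E_n-E_0)$. By \eqref{EQ} and \eqref{segimp}, the right-hand side of \eqref{r2} is $\lesssim\|y\|$. As $\|y\|+\|z\|\lesssim\|g\|$, inequalities \eqref{r1} and \eqref{r2} give \eqref{G}.
\end{proof}

\begin{theo}\label{part1}
For $0<\tau<p$, each of the statements {\rm(a)--(d)} of Theorem \ref{main} is equivalent to $\Seg(\tau)$.
\end{theo}
\begin{proof}
Both (a) and (d) imply (b), and (b) implies $\Seg(\tau)$. By Proposition \ref{nec}, $\Seg(\tau)$ implies (c).

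Assume (c). The sequences $a=(\|f\one_{B_i}\|)_{i=1}^n$ form a hereditary family, and $|a|_p=\|f\one_{X_0\setminus X_n}\|$. So Lemma \ref{self} gives $\Geo(\sigma)$ for some $\sigma<\tau$. By Proposition \ref{suff}, the Bernstein inequality holds for every exponent in $(\sigma,p)$. This gives (a) and (d).
\end{proof}

\section{Equality of the approximation spaces}\label{s:spaces}

For a greedy basis with the $p$-Temlyakov property, the Jackson inequality is obtained by keeping the largest coefficients. Here we first prove a Jackson inequality for $\cc$, and then transfer it to $\cq$ by means of the Bernstein inequality.

\subsection{Jackson inequalities}

\begin{lem}\label{upper}
For $0<r<p$ and $g\in L^p(S)$ we have $\|g\|\lesssim|c(g)|_r$.
\end{lem}
\begin{proof}
It is enough to bound, independently of $N$, the best constant $K<\infty$ in this inequality on $S_N\cap\ker P_0$. Let $g$ belong to this space, with $|c(g)|_r=1$. Give the node $Z$ the weight $\|Q_Zg\|^r$. Choose a minimal atom $Y$ such that the nodes contained in $Y$ have total weight at least $1/2$. Then $Y$ is a node.

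Write $g=g_1+g_2+g_3+Q_Yg$. Here $g_1$ and $g_2$ collect the terms $Q_Zg$ with $Z\subset Y'$ and $Z\subset Y''$, respectively, and $g_3$ collects those with $Z\not\subset Y$. The weights $x_1,x_2,x_3$ of these three groups are at most $1/2$, and their sum is at most $1$.

By Lemma \ref{free}(ii) for the chain from $\Omega$ to $Y$,
\[
\|g_3\one_Y\|\le\Big\|\sum_{Z\supsetneq Y}Q_Zg\Big\|\lesssim1.
\]
The functions $g_1$, $g_2$ and $g_3\one_{\Omega\setminus Y}$ have disjoint supports. Therefore
\[
\|g\|\le K\big(x_1^{p/r}+x_2^{p/r}+x_3^{p/r}\big)^{1/p}+C\le2^{1/p-1/r}K+C .
\]
Since $r<p$, this bounds $K$.
\end{proof}

The next proof uses an adaptive partition of the type found in \cite{CDPX,HKY,GKP3}.

\begin{prop}\label{jackC}
For $0<r<p$, $g\in L^p(S)$ and $m\ge1$,
\[
e_m(g,\cc)\lesssim m^{-\beta(r)}|c(g)|_r .
\]
\end{prop}
\begin{proof}
We may assume $g\in V$ and $|c(g)|_r=1$. Give the nodes the same weights as above. As long as possible, choose a minimal atom in which the remaining nodes have total weight at least $1/m$. This atom is a node. Mark it, and discard all nodes contained in it. At most $m$ nodes get marked.

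Let $\mathscr T$ consist of $\Omega$ and the children of the marked nodes, so $\card\mathscr T\le2m+1$. For $A\in\mathscr T$, let $D_A$ be the set $A$ with all marked nodes contained in $A$ removed. Let $\Lambda_A$ be the set of nodes $Z\subset A$ which lie in none of these marked nodes. By construction, $\Lambda_A$ has weight less than $1/m$.

The sets $D_A$ partition $\Omega$, since a point belongs to $D_A$ exactly when $A$ is the smallest member of $\mathscr T$ containing it. Put
\[
h=\sum_{A\in\mathscr T}\one_{D_A}P_Ag .
\]
The function $\one_{D_A}$ is $\one_A$ minus the indicators of the maximal marked nodes contained in $A$. Each marked node occurs in this way for exactly one $A$. Hence $h\in\Sigma_{3m+1}(\cc)$.

By \eqref{tele}, we have $g-h=\sum_{Z\in\Lambda_A}Q_Zg$ on $D_A$. Lemma \ref{upper} gives $\|g-h\|^p\lesssim(2m+1)m^{-p/r}$. This proves the assertion for four or more terms. The remaining cases follow directly from Lemma \ref{upper}.
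\end{proof}

\begin{prop}\label{jackQ}
If $\BI(\tau)$ holds, then for $g\in L^p(S)$ and $m\ge1$,
\[
e_m(g,\cq)\lesssim m^{-\beta(\tau)}|c(g)|_\tau .
\]
\end{prop}
\begin{proof}
Put $\beta=\beta(\tau)$. Let $K$ be the best constant in this inequality for $g\in S_N$ and all $m$. It is finite, because $e_m(g,\cq)=0$ for $m>N$. It suffices to bound $K$ independently of $N$.

Let $g\in S_N$, $|c(g)|_\tau=1$ and $m\ge1$. Remove from $g$ the $m$ terms $Q_jg$ of largest norm, and call the remainder $h$. Fix $r\in(\tau,p)$, and put $\gamma=\beta(r)<\beta$. From $|c(h)|_\infty\le m^{-1/\tau}$ we get $|c(h)|_r\le m^{\gamma-\beta}$.

By Lemma \ref{upper} and Proposition \ref{jackC}, we have $\|h\|\lesssim m^{\gamma-\beta}$, and there are $h_i\in\Sigma_{2^i}(\cc)$ with
\[
\|h-h_i\|\lesssim2^{-i\gamma}m^{\gamma-\beta},\qquad i\ge0.
\]
Apply $\BI(\tau)$ to $h_0$ and to the differences $h_i-h_{i-1}$, and sum the resulting geometric series. We obtain
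\[
|c(h_i)|_\tau\le C_1(2^i/m)^{\beta-\gamma}.
\]

Fix $\eta\in(0,1)$ with $C_1\eta^{\beta-\gamma}\le3^{-\beta}/2$. If $\eta m\ge1$, choose $i$ with $\eta m/2<2^i\le\eta m$ and put $w=P_Nh_i$. Otherwise put $w=0$. In both cases
\[
w\in S_N,\qquad \|h-w\|\le C_2m^{-\beta},\qquad |c(w)|_\tau\le3^{-\beta}/2,
\]
where $C_2$ does not depend on $N$. Hence
\[
e_{2m}(g,\cq)\le\|h-w\|+e_m(w,\cq)\le(C_2+3^{-\beta}K/2)\,m^{-\beta}.
\]
For $n\ge2$, take $m=\lfloor n/2\rfloor\ge n/3$. This gives $n^\beta e_n(g,\cq)\le3^\beta C_2+K/2$. The case $n=1$ is covered by Lemma \ref{upper}. Thus $K\le C+K/2$.
\end{proof}

\subsection{From approximation rates to coefficients}
We write $(a_k^*)_{k\ge1}$ for the decreasing rearrangement of a sequence $a$, extended by zeros. Put
\[
|a|_{\tau,q}=\big|(2^{j/\tau}a^*_{2^j})_{j\ge0}\big|_q .
\]
For $q\le\tau$ we have $|a|_\tau\lesssim|a|_{\tau,q}$.

\begin{lem}\label{rate}
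Suppose that $\app^\alpha_q(\cc)\subset\app^\gamma_\infty(\cq)$ for some $\alpha,\gamma>0$ and $0<q\le\infty$.

Then $\BI(r)$ holds whenever $0<\beta(r)<\gamma$.
\end{lem}
\begin{proof}
The inclusion is continuous, and segments lie in $\Sigma_2(\cc)$. So $e_m(y,\cq)\lesssim m^{-\gamma}\|y\|$ for every segment $y$.

Choose $s>p$ with $\gamma+1/s>1/r$, and let $z\in\Sigma_m(\cq)$. Subtracting $z$ from $y$ changes at most $m$ of the terms $Q_{X_{i-1}}y$. By Lemma \ref{free}(i), $m^{1/s}a^*_{2m}(y)\lesssim\|y-z\|$. Taking the infimum over $z$ gives
\[
a^*_{2m}(y)\lesssim m^{-\gamma-1/s}\|y\| .
\]
Since also $a_1^*(y)\le2\kappa\|y\|$, condition $\Seg(r)$ holds. Theorem \ref{part1} gives $\BI(r)$.
\end{proof}

\begin{lem}\label{lorentz}
Let $0<\tau<r<p$ and $\alpha=\beta(\tau)$, and assume $\BI(r)$.

Then $|c(g)|_{\tau,q}\lesssim\|g\|_{\app^\alpha_q(\cq)}$ for all $g\in V$.
\end{lem}
\begin{proof}
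Put $\gamma=\beta(r)<\alpha$, $\rho=\min(1,r)$ and $\varepsilon_k=e_{2^k}(g,\cq)+2^{-2k\alpha}\|g\|$. Choose $z_k\in\Sigma_{2^k}(\cq)$ with $\|g-z_k\|\le\varepsilon_k$, and with $z_k=g$ for large $k$. Then
\[
c^*_{2^{j+1}}(g)\le c^*_{2^j}(g-z_j)\le2^{-j/r}|c(g-z_j)|_r .
\]
Apply $\BI(r)$ to the differences $z_{k+1}-z_k$ for $k\ge j$. Since $1/\tau-1/r=\alpha-\gamma$, we obtain
\[
2^{j/\tau}c^*_{2^{j+1}}(g)\lesssim\Big(\sum_{k\ge j}\big(2^{-(k-j)(\alpha-\gamma)}2^{k\alpha}\varepsilon_k\big)^\rho\Big)^{1/\rho}.
\]
It remains to use \eqref{hardy} and $c_1^*(g)\le2\kappa\|g\|$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{part1}, it remains to show that (d) implies (e), and that (e) implies $\Seg(\tau)$.

Assume (d), and put $\beta=\beta(\sigma)>\alpha$ and $\rho=\min(1,\sigma)$. Let $g\in\app^\alpha_q(\cc)$. Put $\varepsilon_{-1}=\|g\|$ and $\varepsilon_k=e_{2^k}(g,\cc)+2^{-2k\alpha}\|g\|$ for $k\ge0$. Choose $g_k\in\Sigma_{2^k}(\cc)$ with $\|g-g_k\|\le\varepsilon_k$, and let $g_{-1}=0$.

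Apply Proposition \ref{jackQ} with exponent $\sigma$ to $g_j$, and then $\BI(\sigma)$ to the differences $g_k-g_{k-1}$. This gives
\[
e_{2^j}(g,\cq)-\varepsilon_j\lesssim2^{-j\beta}|c(g_j)|_\sigma\lesssim2^{-j\beta}\Big(\sum_{k=0}^j(2^{k\beta}\varepsilon_{k-1})^\rho\Big)^{1/\rho}.
\]
By \eqref{hardy}, $g\in\app^\alpha_q(\cq)$. This proves (e).

Now assume (e), and fix $r\in(\tau,p)$. By Lemma \ref{rate}, $\BI(r)$ holds. Lemma \ref{lorentz} and (e) then give
\begin{equation}\label{key}
|c(g)|_{\tau,q}\lesssim\|g\|_{\app^\alpha_q(\cc)},\qquad g\in V.
\end{equation}

\textsc{Case 1: $q\le\tau$.} For $g\in\Sigma_2(\cc)$, inequality \eqref{key} gives $|c(g)|_\tau\lesssim\|g\|$. Hence $\Seg(\tau)$ holds.

\textsc{Case 2: $q>\tau$.} Suppose that $\Seg(\tau)$ fails. Then $|a(y)|_\tau/|a(y)|_\infty$ is unbounded on the set of segments. It remains unbounded on the segments whose nodes avoid a given finite set $\mathscr N$. Indeed, deleting the entries indexed by $\mathscr N$ cuts $a(y)$ into at most $1+\card\mathscr N$ runs, each of which comes from such a segment. Thus Lemma \ref{dich} applies to each of these hereditary subfamilies.

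Fix $L\ge1$. For every $l=0,\dots,L-1$, we can therefore choose successively $2^l$ segments $y$ such that
\begin{itemize}
\item $|a(y)|_\infty=1$, and at least $2^{L-l-1}$ entries of $a(y)$ exceed $2^{-(L-l)/\tau}$;
\item no two of the chosen segments, for equal or different $l$, have a node in common.
\end{itemize}
Since $\Seg(r)$ holds, \eqref{segimp} shows that all of them satisfy $|a(y)|_r\lesssim1$.

Let $G_l\in\Sigma_{2^{l+1}}(\cc)$ be the sum of the segments chosen for $l$, and put
\[
g=\sum_{l=0}^{L-1}2^{-l/\tau}G_l .
\]
At least $L2^{L-1}$ entries of $c(g)$ exceed $2^{-L/\tau}$. Hence $|c(g)|_{\tau,q}\gtrsim L^{1/\tau}$.

On the other hand, the tails $T_j=\sum_{l\ge j}2^{-l/\tau}G_l$ satisfy $g-T_j\in\Sigma_{2^{j+1}}(\cc)$ and
\[
|c(T_j)|_r^r\lesssim\sum_{l\ge j}2^{l(1-r/\tau)}\lesssim2^{j(1-r/\tau)} .
\]
By Lemma \ref{upper}, $\|g\|\lesssim1$. By Proposition \ref{jackC},
\[
e_{2^{j+2}}(g,\cc)\le e_{2^j}(T_j,\cc)\lesssim2^{-j\beta(r)}2^{j(1/r-1/\tau)}=2^{-j\alpha}.
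\]
Since $g\in\Sigma_{2^{L+1}}(\cc)$, it follows that $\|g\|_{\app^\alpha_q(\cc)}\lesssim L^{1/q}$. Now \eqref{key} gives $L^{1/\tau}\lesssim L^{1/q}$ for all $L$. This contradicts $q>\tau$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\BI(\tau)$ holds, Theorem \ref{main} gives $\Geo(\sigma)$ for some $\sigma<\tau$. Then $N(\lambda)\lesssim\lambda^{-\sigma}$, so $\tau_0<\tau$. Conversely, if $\tau_0<\sigma<\tau$, then $N(\lambda)\lesssim\lambda^{-\sigma}$. Summing over dyadic values of $\lambda$ gives $\Geo(\tau)$.

The first two assertions now follow from Theorem \ref{main}. If $\app^\alpha_q(\cc)\subset\app^\gamma_\infty(\Phi)$, then by Lemma \ref{rate} every number in $(0,\gamma)$ is smaller than $\alpha_0$. Thus $\gamma\le\alpha_0$.
\end{proof}

\section{Special cases and examples}\label{s:ex}

\subsection{Stable spaces}
Under \eqref{stab}, conditions $\Geo(\tau)$ and $\mathrm{w2}^*$ are equivalent, since both are equivalent to $\BI(\tau)$. Therefore the explicit criteria for Haar systems and for polynomials on rectangles in \cite[Sections 4 and 5]{GKP2} are open conditions in $\tau$. Each of them is necessary and sufficient for (e), for every $q$.

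In \cite[Theorem 4.2]{GKP2}, a filtration is constructed for which $\mathrm{w2}^*$ holds above a prescribed exponent and fails at that exponent. Corollary \ref{cor} shows that this is the only possible behaviour at a critical exponent $\tau_0\in(0,p)$.

\subsection{The case $p=2$}
Here Theorem \ref{main} holds for every binary filtration and every finite-dimensional $S\subset L^2$. For instance, it covers piecewise polynomials with respect to an arbitrary probability measure on a cube. In this generality one cannot restrict \eqref{G} to chains with $|X_n|\ge\rho|X_0|$.

\begin{example}
Let $\Omega=[0,1)$ carry Lebesgue measure, and let $\caa$ consist of the dyadic intervals. Chains with $|X_n|\ge\rho|X_0|$ have bounded length, so $\mathrm{w2}^*$ holds for all $\tau$.

Let $S=\Span\{\varphi\}$, where $\varphi=2^{j/2}/j$ on $[2^{-j},2^{-j+1})$ for $j\ge1$. On the chain from $[0,2^{-m})$ to $[0,2^{-2m})$, the left-hand side of \eqref{G} for $f=\varphi$ is of order $m^{1/\tau-1}$. The norm on the right is of order $m^{-1/2}$. Hence $\BI(\tau)$ fails for all $\tau<2$, and the approximation spaces differ for all $\alpha$ and $q$.
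\end{example}

\subsection{The role of condition \eqref{U}}
For $p\neq2$, Theorem \ref{main} is false if \eqref{U} is omitted.

\begin{example}
Partition $\Omega$ into sets $U_k,W_k$, $k\ge1$, with $|W_k|=c\,2^{-k}$ and $|U_k|=4^{-k}|W_k|$, where $c$ is a normalizing constant. Put $Z_k=U_k\cup W_k$. For $k=1,2,\dots$, first split $Z_k$ off from $\bigcup_{j\ge k}Z_j$, and then split $Z_k$ into $U_k$ and $W_k$. Let $S=\Span\{\varphi\}$, where $\varphi=1$ on $U_k$ and $\varphi=2^{-k}$ on $W_k$.

In any chain, all but at most two of the sets $B_i$ are of the form $Z_k$. Since $\|\varphi\one_{Z_{k+1}}\|^p\le\|\varphi\one_{Z_k}\|^p/2$, condition $\Geo(\tau)$ holds for all $\tau$.

The functions $\varphi\one_{U_k}$ and $\varphi\one_{W_k}$ have equal $L^2$ norms. Therefore
\[
Q_{Z_k}(\varphi\one_{U_k})=-Q_{Z_k}(\varphi\one_{W_k})=\tfrac12(\varphi\one_{U_k}-\varphi\one_{W_k}).
\]
But $\|\varphi\one_{U_k}\|^p/\|\varphi\one_{W_k}\|^p=2^{k(p-2)}$ tends to $0$ or to $\infty$. So \eqref{BI} fails for every $\tau$, already for $n=1$.
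\end{example}

\begin{thebibliography}{99}
\bibitem{CK} M. Christ, A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.
\bibitem{CDPX} A. Cohen, R.A. DeVore, P. Petrushev, H. Xu, \emph{Nonlinear approximation and the space $BV(\mathbb R^2)$}, Amer. J. Math. 121 (1999), 587--628.
\bibitem{DP} R.A. DeVore, V.A. Popov, \emph{Free multivariate splines}, Constr. Approx. 3 (1987), 239--248.
\bibitem{Ge} F.W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. 130 (1973), 265--277.
\bibitem{GKP1} J. Gulgowski, A. Kamont, M. Passenbrunner, \emph{Properties of local orthonormal systems, Part I: Unconditionality in $L^p$, $1<p<\infty$}, arXiv:2303.16470.
\bibitem{GKP2} J. Gulgowski, A. Kamont, M. Passenbrunner, \emph{Properties of local orthonormal systems, Part II: Geometric characterization of Bernstein inequalities}, arXiv:2304.05647.
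\bibitem{GKP3} J. Gulgowski, A. Kamont, M. Passenbrunner, \emph{Properties of local orthonormal systems, Part III: Variation spaces}, arXiv:2310.17309.
\bibitem{HKY} Y.K. Hu, K.A. Kopotun, X.M. Yu, \emph{On multivariate adaptive approximation}, Constr. Approx. 16 (2000), 449--474.
\bibitem{Le} J. Lehrb\"ack, \emph{Hardy inequalities and Assouad dimensions}, arXiv:1402.6134.
\bibitem{Pe} P. Petrushev, \emph{Multivariate $n$-term rational and piecewise polynomial approximation}, J. Approx. Theory 121 (2003), 158--197.
\bibitem{Pi} A. Pietsch, \emph{Approximation spaces}, J. Approx. Theory 32 (1981), 115--134.
\end{thebibliography}

\end{document}
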